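\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ks}{\mathsf{S}}
\newcommand{\kf}{\mathsf{F}}
\newcommand{\kp}{\mathsf{P}}
\newcommand{\kn}{\mathsf{N}}
\newcommand{\kall}{\mathcal{U}_\infty}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Unavoidable minors for $\ell_\infty$-dimension]{A short proof of the
unavoidable minor theorem for $\ell_\infty$-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{$\ell_\infty$-dimension} of a graph is the least $m$ such that every
choice of edge lengths obeying the triangle inequalities can be realized in
$\ell_\infty^m$. Fiorini, Huynh, Joret, and Muller proved that this parameter is
large exactly when the graph has a large minor from one of four explicit
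families. We give a short, self-contained proof of their theorem, which also
lowers its bound from triply to doubly exponential.
\end{abstract}

\maketitle

\section{Introduction}

We study how many coordinates are needed to realize a graph with prescribed edge
lengths in $\ell_\infty^m=(\RR^m,\lVert\cdot\rVert_\infty)$. Graphs are finite
and simple, $\NN=\{1,2,\dots\}$, and $[k]=\{1,\dots,k\}$. Call
$d:E(G)\to\RR_{\ge0}$ a \emph{distance function} if no edge is longer than a path
between its ends; $(G,d)$ is then a \emph{metric graph}. A map
$\phi:V(G)\to\RR^m$ is an \emph{isometric embedding} of $(G,d)$ if
$\lVert\phi(u)-\phi(v)\rVert_\infty=d(uv)$ for each edge $uv$. The
\emph{$\ell_\infty$-dimension} $f_\infty(G)$ is the least $m$ for which such a
map exists for every distance function $d$.

This parameter does not increase when we pass to a minor. Fiorini, Huynh, Joret,
and Varvitsiotis~\cite{FHJV} found the two excluded minors for
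$f_\infty(G)\le2$. Fiorini, Huynh, Joret, and Muller~\cite{FHJM} then identified
the minors that force $f_\infty$ to be large. Their theorem involves four graphs
for each $k\in\NN$.

Take copies $Q_1,\dots,Q_r$ of $K_4$, with two distinct edges $e_{i-1},e_i$
chosen in $Q_i$. Gluing $Q_i$ to $Q_{i+1}$ along $e_i$ for each $i\in[r-1]$, and
then deleting $e_1,\dots,e_{r-1}$, gives a \emph{chain} of length $r$.
\begin{itemize}
\item $\kp_k$ is the chain of length $k$ in which $e_{i-1}$ and $e_i$ are
disjoint for every $i$.
\item $\kf_k$ is the chain of length $k$ in which $e_0,\dots,e_k$ have a common
end. It consists of a path $u_0\cdots u_k$, a vertex $z_i$ adjacent to $u_{i-1}$
and $u_i$ for each $i\in[k]$, and a vertex adjacent to $u_0,z_1,\dots,z_k,u_k$.
\item $\ks_k$ is the union of $k$ copies of $K_4$ on a common edge, which is
deleted if $k\ge2$. For $k\ge2$ it consists of $k$ disjoint edges and two more
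vertices adjacent to all their ends.
\item $\kn_k$ consists of a path $v_0\cdots v_kw_0\cdots w_k$, the edges $v_iw_i$
for $0\le i\le k$, and the edges $v_{i-1}w_i$ for $i\in[k]$.
\end{itemize}
A \emph{$\kall^k$ minor} is a minor isomorphic to one of these four graphs. Our
purpose is to give a short proof of the main theorem of~\cite{FHJM}.

\begin{theorem}\label{thm:main}
There is a computable function $g_{\ref{thm:main}}:\NN\to\NN$ such that the
following hold for all $k\in\NN$ and all graphs $G$.
\begin{enumerate}[(i)]
\item If $f_\infty(G)>g_{\ref{thm:main}}(k)$, then $G$ has a $\kall^k$ minor.
\item If $G$ has a $\kall^k$ minor, then $f_\infty(G)>k$.
\end{enumerate}
One can take $g_{\ref{thm:main}}(k)=2^{2^{O(k^3\log k)}}$.
\end{theorem}

The only earlier proof we know is the original one, whose function is triply
exponential. It uses contracted SPQR trees, three successive gluing bounds for
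graphs of treewidth $2$, and separate bounds for wheels. For $3$-connected graphs
it uses two reduction operations and case analyses of ladders, long paths, fans,
subdivided fans, and graphs without long paths.

Our proof of (i) has two parts. The first is a single induction on graphs with a
root edge. Its hypothesis, \emph{flexibility}, is preserved at no cost by series
composition, and this one rule deals with both the series-parallel pieces and the
wheels. The second part shows that in a $3$-connected graph with no $\kall^k$
minor, boundedly many vertices and rims of fans meet all the edges. It needs no
reductions. Its starting point is that a long ladder in a $3$-connected graph
always yields $\kn_k$, by Menger's theorem.

Several ingredients come from earlier work. Potentials and the removal of
degree-$2$ vertices are from~\cite{FHJV}. From~\cite{FHJM} we take incompatible
edges, the edge lengths on $\kn_k$, the sorting of copies of $K_4$ into three
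types in Lemma~\ref{lem:height}, and the idea of isolating fans. The table in
Lemma~\ref{lem:flex} is their triple of `frames' on a triangle, and flexibility
is a rooted form of their invariant for outerplanar graphs. The nested blocks in
Lemma~\ref{lem:path} follow Huynh, Joret, Micek, Seweryn, and
Wollan~\cite{HJMSW}. Closed ladders occur among the unavoidable subgraphs of
$3$-connected graphs in~\cite{OOT,DM}. Lemmas~\ref{lem:K4} and~\ref{lem:decomp}
are standard; see~\cite{Seymour} and~\cite[Lemma~4.2]{DM}. We prove everything we
use, except for the theorems of Menger and Erd\H{o}s--Szekeres and textbook facts
on connectivity, blocks, and depth-first search~\cite{Diestel}.

Section~\ref{sec:metric} introduces potentials, and Section~\ref{sec:cert} proves
part (ii). Sections~\ref{sec:two} and~\ref{sec:three} treat $2$-connected and
$3$-connected graphs, and Section~\ref{sec:finish} combines them to prove
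part~(i).

\section{Metric tools}\label{sec:metric}

In this section, we describe embeddings one coordinate at a time and make a first
reduction. Let $(G,d)$ be a connected metric graph, and let $\rho$ be its
shortest-path distance. A \emph{potential} is a function $p:V(G)\to\RR$ with
$|p(u)-p(v)|\le d(uv)$ for each edge $uv$. It is \emph{tight} on $uv$ if equality
holds. An isometric embedding in $\ell_\infty^m$ is thus a list of $m$ potentials
that \emph{cover} $G$, meaning that each edge has a potential tight on it. We use
two facts.
\begin{enumerate}[(P1)]
\item The potential $\rho(s,\cdot)$ is tight on all edges at $s$. For an edge
$st$ and $\nu\in[0,d(st)]$, the potential $\min\{\rho(s,\cdot),\nu\}$ increases
by exactly $\nu$ from $s$ to $t$.
\item Let $W$ be an \emph{isometric} subgraph, that is, a connected subgraph
whose shortest-path distance agrees with $\rho$. Every potential $p$ on $W$
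extends to $G$, by McShane's formula
$v\mapsto\min_{w\in V(W)}(p(w)+\rho(w,v))$~\cite{McShane}.
\end{enumerate}

\begin{lemma}\label{lem:minimal}
Every minor $G'$ of a graph $G$ satisfies $f_\infty(G')\le f_\infty(G)$. If
$f_\infty(G)\ge3$ and the inequality is strict for all proper minors, then $G$ is
$2$-connected and has minimum degree at least $3$.
\end{lemma}

\begin{proof}
A distance function on $G/uv$ lifts to $G$ by giving $uv$ length $0$. One on
$G-uv$ extends to $G$ by giving $uv$ the length of a shortest $u$--$v$ path, or
$0$ if there is none. In both cases an embedding of $G$ gives one of the minor.
Isolated vertices play no role, so the first claim follows.

For the second, let $m=f_\infty(G)-1\ge2$. Embeddings of two graphs with at most
one common vertex can be combined after a translation, so $G$ is $2$-connected.
Suppose $z$ has just two neighbors $x,y$. Given $d$, put $a=d(xz)$, $b=d(yz)$,
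and $c=\rho(x,y)$, where $a\ge b$. The proper minor $G-z+xy$, with $d(xy)=c$, is
covered by potentials $p_1,\dots,p_m$. After reordering, reflecting, and
translating, $p_1(x)=p_2(y)=0$, $p_1(y)=c$, and $p_2(x)\in[0,c]$. Set $p_1(z)=a$
and $p_2(z)=b$. These are potentials on $G$, because $|a-c|\le b$ and
$|b-p_2(x)|\le\max\{b,c-b\}\le a$. They are tight on $xz$ and $yz$, respectively.
Extending the others by (P2) gives $f_\infty(G)\le m$, a contradiction.
\end{proof}

\section{Certificates of large dimension}\label{sec:cert}

In this section, we prove Theorem~\ref{thm:main}(ii). Two edges $ab$ and $a'b'$
of a metric graph are \emph{incompatible} if
\begin{equation}\label{eq:inc}
d(ab)+d(a'b')>\max\{\rho(a,a')+\rho(b,b'),\ \rho(a,b')+\rho(b,a')\}.
\end{equation}
No potential $p$ is tight on both. Otherwise, naming the ends so that
$p(a)\le p(b)$ and $p(a')\le p(b')$, the left side would equal
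$(p(b')-p(a))+(p(b)-p(a'))\le\rho(a,b')+\rho(b,a')$. By
Lemma~\ref{lem:minimal}, it is therefore enough to prove the following.

\begin{lemma}\label{lem:cert}
For all $k\in\NN$, each of $\ks_k,\kp_k,\kf_k,\kn_k$ has a distance function with
$k+1$ pairwise incompatible edges.
\end{lemma}

\begin{proof}
For $\kn_k$, place $v_0,\dots,v_k,w_0,\dots,w_k$ at unit steps around a circle of
length $2k+2$, and let $d$ be the distance along the circle. Then
$d(v_iw_i)=k+1$ and $d(v_{i-1}w_i)=k$. For $i<j$ we have
$\rho(v_i,v_j)+\rho(w_i,w_j)\le2k$ and
\[
\rho(v_j,w_i)+\rho(v_i,w_j)\le(k+1-j+i)+(j-1-i+k)=2k.
\]
So the $k+1$ edges $v_iw_i$ are pairwise incompatible.

We build the other three graphs from \emph{rectangles}. A rectangle is a $K_4$
whose three perfect matchings have edges of lengths $x$, $y$, and $x+y$, where
$x,y>0$. The two longest edges are its \emph{diagonals}, and they are
incompatible. Gluing a rectangle onto a metric graph along an edge of the right
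length gives a metric graph and changes no old distance.

Start with a single marked edge of length $1$. Each step below takes a marked
edge $st$, of length $D$, and a small $\varepsilon>0$. Steps (a) and (b) glue on
a rectangle with new vertices $s',t'$, where $d(ss')=d(tt')=\varepsilon$ and
$d(s't')=D$.
\begin{enumerate}[(a)]
\item Put $d(st')=d(s't)=D-\varepsilon$, so the diagonals are $st$ and $s't'$.
Mark $s't'$.
\item Put $d(st')=d(s't)=D+\varepsilon$, so the diagonals are $st'$ and $s't$.
Mark both, and unmark $st$.
\item Perform (b) with a much smaller $\delta$ in place of $\varepsilon$. Then
glue a rectangle onto $s't'$ as in (a), and mark its new diagonal $s''t''$.
\end{enumerate}
Since \eqref{eq:inc} is strict, it survives small moves of the ends of an edge.
Each newly marked edge has its ends close to $s$ and $t$, so it is incompatible
with every old marked edge other than $st$. In (c), the edge $s''t''$ is
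incompatible with $s't'$, and hence with $st'$ and $s't$ when $\delta$ is small.
Thus the marked edges stay pairwise incompatible, and there are $k+1$ of them
once $k$ rectangles have been used.

For $\ks_k$, apply (a) to the initial edge $k-1$ times, and then apply (b) to it.
For $\kf_k$, apply (b) $k$ times, always continuing with $st'$. For $\kp_k$,
apply (c) $\lfloor k/2\rfloor$ times, always continuing with $s''t''$, and finish
with (b) if $k$ is odd. It remains to delete the edges that lie in more than one
rectangle. Each of them is unmarked and is a diagonal of some rectangle, so it is
as long as a path of two shorter edges. By induction on length, deleting them all
changes no distance.
\end{proof}

\section{$2$-connected graphs}\label{sec:two}

In this section, we set up the induction. A \emph{rooted graph} has a
distinguished edge, its \emph{root}, and either is $2$-connected or consists of
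the root alone. In the second case it is \emph{trivial}.

\subsection{Flexibility}
Write $\one$ for the all-ones vector in $\RR^m$. A graph $G$ with root $st$ is
\emph{$m$-flexible} if for each distance function $d$ there is a vector
$\lambda\in[0,d(st)]^m$ with the following property. For every
$\mu\in[0,d(st)]^m$, some isometric embedding $\phi$ of $(G,d)$ in
$\ell_\infty^{3m}$ satisfies
\[
\phi(t)-\phi(s)=(\lambda,\ d(st)\one,\ \mu).
\]
So across the root, $m$ coordinates are chosen by $G$, another $m$ are tight, and
the last $m$ can be prescribed from outside.

Clearly $m$-flexibility implies $f_\infty(G)\le3m$. Adding coordinates by (P1)
shows that it implies $(m+1)$-flexibility. Conversely, if $f_\infty(G)\le m$,
then $G$ is $m$-flexible: reflect the coordinates of an embedding so that none
decreases from $s$ to $t$, and add $2m$ more by (P1).

\begin{lemma}\label{lem:flex}
Let $G_1$ and $G_2$ be $m$-flexible rooted graphs.
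\begin{enumerate}[(i)]
\item If they have the same root $st$ and share only the vertices $s,t$, then
$G_1\cup G_2$ is $2m$-flexible with root $st$.
\item If their roots are $sz$ and $zt$ and they share only the vertex $z$, then
$(G_1\cup G_2)+st$ is $m$-flexible with root $st$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both graphs are isometric in their union. Extend their embeddings by (P2),
concatenate them, and reorder the coordinates.

(ii) Fix $d$. Name the sides of the triangle $szt$ as $e_1,e_2,e_3$ so that their
lengths satisfy $a_1\le a_2\le a_3$. Given any vectors $\xi_i\in[0,a_i]^m$, we
can map the triangle to $\RR^{3m}$ so that the coordinatewise absolute
differences along its sides are as follows.
\[
\begin{array}{l|ccc}
 & e_1 & e_2 & e_3\\ \hline
\text{first $m$ coordinates} & \xi_1 & \xi_2 & |\xi_1-\xi_2|\\
\text{next $m$ coordinates} & a_1\one & |\xi_3-a_1\one| & \xi_3\\
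\text{last $m$ coordinates} & (a_3-a_2)\one & a_2\one & a_3\one
\end{array}
\]
Indeed, in each row one entry is the absolute difference of the other two. Column
$i$ consists of $\xi_i$, $a_i\one$, and a vector $\eta_i$ that does not depend on
$\xi_i$. Moreover $\eta_i\in[0,a_i]^m$, because $a_3-a_2\le a_1$,
$\max\{a_1,a_3-a_1\}\le a_2$, and $a_2\le a_3$.

On the sides $sz$ and $zt$, let $\xi$ be the vector $\lambda$ supplied by $G_1$
and $G_2$, respectively. This fixes the vector $\eta$ of $st$, which we take as
the new $\lambda$. Given $\mu$, use it as the vector $\xi$ of $st$. Embed each
$G_j$ with the vector $\eta$ of its root as the prescribed part. After permuting,
reflecting, and translating coordinates, this embedding agrees with the map of
the triangle on the root of $G_j$. The two embeddings together form an isometric
embedding of the whole graph. Permuting and reflecting its coordinates gives the
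required difference across $st$.
\end{proof}

\subsection{Height and decomposition}
A \emph{rooted minor} is a minor in which the root is kept and remains the root.
For a rooted graph $G$, let $\sigma(G)$ be the largest $r$ such that $r$ copies
of $K_4$ on a common root edge form a rooted minor of $G$. Let $\pi(G)$ be the
largest length of a chain, rooted at $e_0$, that is a rooted minor of $G$. Both
are $0$ if there is no such minor. The \emph{height} of $G$ is
$h(G)=\sigma(G)+\pi(G)$.

\begin{lemma}\label{lem:height}
If a rooted graph $G$ has no $\kall^k$ minor, then $h(G)<4k$.
\end{lemma}

\begin{proof}
Excluding $\ks_k$ gives $\sigma(G)<k$. To see that $\pi(G)<3k$, consider a chain
of length $3k$. Write $e_i=a_ib_i$ so that a common end of $e_{i-1}$ and $e_i$
keeps its letter. Each $Q_i$ has one of three types: $a_{i-1}=a_i$, or
$b_{i-1}=b_i$, or neither. Keep $k$ copies of the same type. In every other
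$Q_i$, contract $a_{i-1}a_i$ and $b_{i-1}b_i$ when they are edges, and discard
the rest of $Q_i$ apart from the end edges $e_0,e_{3k}$ of the chain. The result
is $\kf_k$ or $\kp_k$.
\end{proof}

\begin{lemma}\label{lem:K4}
Any two distinct edges $e,f$ of a $3$-connected graph $H$ are distinct edges of
some $K_4$ minor of $H$.
\end{lemma}

\begin{proof}
Write $e=ab$, where $a$ is not an end of $f$. The $2$-connected graph $H-a$ has a
cycle $C$ through $b$ and $f$. The $2$-connected graph $H-b$ has two paths from
$a$ to $C-b$ that share only $a$. Together with $C$ and $e$, they form a
subdivision of $K_4$ in which $e$ and $f$ lie on different subdivided edges.
\end{proof}

Suppose that for each edge $e$ of a graph $H$ we have a graph $G_e$ with root
$e$, and that these graphs are disjoint from $H$ and from each other outside
their roots. We write $H^+=\bigcup_{e\in E(H)}G_e$. For any distance function,
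each $G_e$ is isometric in $H^+$.

\begin{lemma}\label{lem:decomp}
Let $G$ be a nontrivial graph with root $st$ such that $G-\{s,t\}$ is connected.
Then $G$ arises from some $H^+$ by deleting some edges $e\in E(H)$ with $G_e$
nontrivial, where $H$ is a triangle or is $3$-connected, $st\in E(H)$, and
$G_{st}$ is trivial. Moreover, $H$ and all the $G_e$ are rooted minors of $G$.
\end{lemma}

\begin{proof}
Choose a minimal $U\subseteq V(G)$ such that $s,t\in U$, $|U|\ge3$, and each
component of $G-U$ has exactly two neighbors in $U$. Obtain $H$ from $G[U]$ by
making each such pair of neighbors adjacent. Let $G_e$ consist of $e$ and the
components attached to its two ends, with their attaching edges. As $G$ is
$2$-connected, each $G_e$ is a rooted graph, and $G_{st}$ is trivial by
hypothesis.

Suppose $H$ has a cutset $Y$ with $|Y|\le2$. It is also a cutset of $G$, so
$|Y|=2$. Some component of $H-Y$ contains neither $s$ nor $t$, and removing it
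from $U$ contradicts minimality. So $H$ is a triangle or is $3$-connected.

Each edge $e$ of $H$ missing from $G$ can be replaced by a path through $G_e$, so
$H$ is a rooted minor of $G$. For $e\ne st$, take a cycle of $H$ through $st$ and
$e$. Contracting its other edges shows that $G_e$ is a rooted minor too.
\end{proof}

\section{$3$-connected graphs}\label{sec:three}

This section involves no metric. Throughout it, $k\ge2$ and $H$ is a
$3$-connected graph with no $\ks_k$, $\kf_k$, or $\kn_k$ minor. A path in $H$ is
a \emph{rim} if it is a single vertex, or if its vertices all have degree $3$ in
$H$ and have a common neighbor, its \emph{center}. Our goal is
Lemma~\ref{lem:rims}, which says that boundedly many rims meet all edges of $H$.

A \emph{ladder} consists of two disjoint paths, the \emph{rails}, and disjoint
paths between them, the \emph{rungs}. The rungs meet the rails only at their ends
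and in the same order on both, and the rails run from the first rung to the last.
By Menger's theorem, the maximum number of disjoint $P$--$Q$ paths equals the
minimum number of vertices meeting all $P$--$Q$ paths. By the
Erd\H{o}s--Szekeres theorem~\cite{ES}, any sequence of more than $(r-1)^2$
distinct numbers has a monotone subsequence of length $r$. Together they give the
following.
\begin{quote}
$(\star)$ \emph{Let $P$ and $Q$ be disjoint paths in a graph. Either some $r$
disjoint $P$--$Q$ paths are the rungs of a ladder with rails in $P$ and $Q$, or
at most $(r-1)^2$ vertices meet all $P$--$Q$ paths.}
\end{quote}

\begin{lemma}\label{lem:ladder}
Let $n=(2k+2)^3$. Then $H$ contains no ladder with $n$ rungs.
\end{lemma}

\begin{proof}
Let $r=2k+2$. Call a ladder \emph{closed} if the ends of one rail are joined by a
path with no edge or inner vertex in the ladder. We first show that $H$ has no
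closed ladder with $r$ rungs. Such a ladder contracts to one with rails
$a_0\cdots a_{2k+1}$ and $b_0\cdots b_{2k+1}$, rungs $a_jb_j$, and an extra edge
$a_0a_{2k+1}$. Contract $a_{2i+1}a_{2i+2}$ to $v_i$ for $0\le i<k$, and put
$v_k=a_{2k+1}$. Contract $b_{2i}b_{2i+1}$ to $w_i$ for $0\le i\le k$, and
contract $a_0$ into $w_0$. This gives $\kn_k$.

Now suppose $L$ is a ladder with $r^3$ rungs, and let $s,t$ be the ends of one
rail. Take three internally disjoint $s$--$t$ paths in $H$. Let $Q$ be the
interior of one that is not an edge, and let $C$ be the cycle formed by the other
two. Apply $(\star)$ to $Q$ and a spanning path of $C$. A ladder as in $(\star)$
would be closed by the rest of $C$. Hence some set $Y$ with $s,t\in Y$ and
$|Y|\le(r-1)^2+2<r^2$ meets all $C$--$Q$ paths.

Split $L$ into $r^2$ disjoint ladders, each with $r$ consecutive rungs. One of
them, $L'$, avoids $Y$. Being connected, $L'$ misses $C$ or $Q$, so it misses
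some $s$--$t$ path. This path and the parts of the rail leading from $L'$ to $s$
and $t$ show that $L'$ is closed, a contradiction.
\end{proof}

The next two lemmas describe what remains of $H$ when a few vertices are deleted.

\begin{lemma}\label{lem:components}
For every nonempty $Z\subseteq V(H)$, at most $(k+1)|Z|^4$ components of $H-Z$
have more than one vertex.
\end{lemma}

\begin{proof}
We may assume $|Z|\ge3$, since otherwise $H-Z$ is connected. Let $D$ be a
component with more than one vertex. We claim that there are $x,x',y,y'\in Z$,
with $\{x,x'\}\cap\{y,y'\}=\emptyset$, such that contracting edges with an end in
$D$ produces an edge $ab$ outside $Z$, with $a$ adjacent to $x,y$ and $b$
adjacent to $x',y'$.

If $D$ is a tree, take two leaves $a,b$ and contract the path between them to an
edge. Each leaf has two neighbors in $Z$, and these can be named as required.
Otherwise, take a cycle in $D$ and three disjoint paths from it to $Z$, ending at
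$x,x',y$. Contract the cycle to a triangle on their first vertices, contract the
first two paths to edges, and contract the third into $y$. The claim then holds
with $y'=y$.

Suppose $k+2$ components give the same quadruple. Contract one of them together
with $x,x'$ to a vertex, and another together with $y,y'$. The other $k$
components complete an $\ks_k$ minor, a contradiction.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $X\subseteq V(H)$ be nonempty and let $P$ be a path in $H-X$. Then $V(P)$ is
covered by at most $9k|X|^2$ subpaths of $P$, each of which is a rim or lies in a
$2$-connected block of $H-X$.
\end{lemma}

\begin{proof}
Let $B$ be a $2$-connected block of $H-X$ containing an edge of $P$. Then
$P\cap B$ is a subpath, with ends $u,v$ say. Take a cycle of $B$ through $u$ and
$v$. As $H-\{u,v\}$ is connected, it contains a path from this cycle to $X$. In
$H-X$, the set $\{u,v\}$ separates the rest of $B$ from the rest of $P$ and from
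the other blocks along $P$. So, outside $X$, the paths chosen for different
blocks are disjoint from each other, from $P-V(B)$, and from the other cycles.

Suppose $k+2$ of these paths end at the same $x\in X$. Contract the first and
last of their cycles to vertices, and the other $k$ to triangles on $u$, $v$, and
the first vertex of the path to $x$. Contracting the parts of $P$ between these
blocks gives an $\kf_k$ minor. Hence there are at most $(k+1)|X|$ blocks $B$. We
put all the subpaths $P\cap B$, and the two ends of $P$, in our cover.

Call an inner vertex $v$ of $P$ \emph{thin} if both edges of $P$ at $v$ are
bridges of $H-X$. Only thin vertices remain to be covered, and they form at most
$(k+1)|X|+1$ maximal subpaths. For thin $v$, let $D_v$ be the component
containing $v$ after these two bridges are deleted from $H-X$. The graphs $D_v$
are disjoint, and $D_v$ meets $P$ only in $v$. Say that a subpath $Q$ of thin
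vertices \emph{sees} $x\in X$ if $x$ has a neighbor in some $D_v$ with
$v\in V(Q)$.

If $Q$ sees at most one vertex, then it is a rim. Indeed, for $v\in V(Q)$ the set
$V(D_v)\setminus\{v\}$ then has at most two neighbors in $H$, so it is empty by
$3$-connectivity. Thus $v$ has degree $3$, and its third neighbor is the vertex
seen by $Q$.

On the other hand, no $2k$ disjoint subpaths of thin vertices see the same two
vertices $x,y$. Otherwise, contract each of them together with its graphs $D_v$,
and join them in consecutive pairs along $P$. This gives $k$ disjoint edges with
all ends adjacent to $x$ and $y$, and hence an $\ks_k$ minor.

From each maximal subpath of thin vertices, repeatedly cut off the shortest
initial segment that is not a rim. By the last two paragraphs, at most
$(2k-1)\binom{|X|}{2}\le k|X|^2$ segments are cut off in total. Each is covered
by two rims, and what is left of each maximal subpath is a rim or empty. The
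cover has at most $3+2(k+1)|X|+2k|X|^2\le9k|X|^2$ members.
\end{proof}

For a path $P$ in $H$, let $\beta(P)$ be the least number of subpaths of $P$ that
are rims and cover $V(P)$.

\begin{lemma}\label{lem:path}
Let $g_{\ref{lem:path}}(k)=n^{9n}$, where $n=(2k+2)^3$. Then
$\beta(P)\le g_{\ref{lem:path}}(k)$ for every path $P$ in $H$.
\end{lemma}

\begin{proof}
Suppose not. For $i=0,\dots,n$ we find a set $X_i$ with $|X_i|\le in^2$, a
$2$-connected block $B_i$ of $H-X_i$, distinct vertices $s_i,t_i$ of $B_i$, and a
path $P_i\subseteq B_i$ with $\beta(P_i)>n^{9(n-i)}$. Start with
$X_0=\emptyset$, $B_0=H$, $P_0=P$, and any $s_0,t_0$.

Let $i<n$, and take two internally disjoint $s_i$--$t_i$ paths in $B_i$. By
Lemma~\ref{lem:ladder} and $(\star)$ applied to their interiors, some set $Y$
with $s_i,t_i\in Y$ and $|Y|\le(n-1)^2+2<n^2$ separates them in $B_i$. (If an
interior is empty, take $Y=\{s_i,t_i\}$.) Put $X_{i+1}=X_i\cup Y$.

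Apply Lemma~\ref{lem:blocks} to each of the at most $n^2$ components of $P_i-Y$.
It follows that $V(P_i)$ is covered by at most $n^2+n^2\cdot9kn^6\le n^9$
subpaths, each a rim or contained in a $2$-connected block of $H-X_{i+1}$. One of
them, $P_{i+1}$, has $\beta(P_{i+1})>n^{9(n-i-1)}\ge1$. It is not a rim, so it
lies in such a block $B_{i+1}$. Since $B_{i+1}$ shares an edge with $B_i$, we
have $B_{i+1}\subseteq B_i-Y$. Therefore $B_{i+1}$ misses one of the two
$s_i$--$t_i$ paths, say $R_i$. Take two disjoint $R_i$--$B_{i+1}$ paths in $B_i$.
Name their ends in $B_{i+1}$ as $s_{i+1}$ and $t_{i+1}$, where the path to
$s_{i+1}$ starts nearer to $s_i$ on $R_i$.

The union of $R_i$ and these two paths consists of an $s_i$--$s_{i+1}$ path, a
disjoint $t_i$--$t_{i+1}$ path, and a rung between them. It lies in $B_i$ and
meets $B_{i+1}$ only in $s_{i+1},t_{i+1}$. The $n$ steps thus produce a ladder
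with $n$ rungs, contrary to Lemma~\ref{lem:ladder}.
\end{proof}

\begin{lemma}\label{lem:rims}
Let $g_{\ref{lem:rims}}(k)=b\,2^q$, where $b=g_{\ref{lem:path}}(k)$ and
$q=b+(k+1)(2b)^4$. Then $H$ has a family of at most $g_{\ref{lem:rims}}(k)$ rims
such that every edge has an end in one of them.
\end{lemma}

\begin{proof}
We first show that for every path $P$, at most $q$ components of $H-V(P)$ have
more than one vertex. Cover $V(P)$ by at most $b$ subpaths that are rims, and let
$Z$ be the set of their ends. An inner vertex of such a rim has no neighbor off
$P$ except possibly the center. At most $b$ components of $H-V(P)$ contain a
center, and all the others are components of $H-Z$. So
Lemma~\ref{lem:components} gives the claim.

Let $T$ be a depth-first search tree of $H$, and let $T'$ be its subtree on the
vertices that have children. Every edge of $H$ joins a vertex to an ancestor, so
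it has an end in $T'$. Let $P$ be a root-to-leaf path of $T'$ whose non-leaf
vertices have $d_1,\dots,d_r$ children in $T'$. Each of these children off $P$
spans, with its descendants in $T$, a component of $H-V(P)$ with more than one
vertex. Hence $\sum_i(d_i-1)\le q$, and so $\prod_id_i\le2^q$.

A walk down $T'$ that chooses children uniformly at random therefore reaches each
leaf with probability at least $2^{-q}$. So $T'$ has at most $2^q$ leaves. Apply
Lemma~\ref{lem:path} to each of its root-to-leaf paths.
\end{proof}

\section{Completing the proof}\label{sec:finish}

In this section, we prove Theorem~\ref{thm:main}(i). We first turn a family of
rims into an embedding. The point is that a fan over at most half of a rim is an
isometric subgraph, and is built by series compositions.

\begin{lemma}\label{lem:glue}
Let $H$ be a graph with $c$ rims such that every edge has an end in one of them.
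Suppose that every $G_e$, $e\in E(H)$, is $m$-flexible, and that each vertex of
$H$ is incident with fewer than $k$ edges $e$ for which $G_e$ is nontrivial. Then
$f_\infty(H^+)\le12kcm$.
\end{lemma}

\begin{proof}
Fix a distance function $d$ on $H^+$. Let $X$ be the set of ends and centers of
the rims, so $|X|\le3c$. Every edge of $H$ has an end in $X$ or lies on one of
the rims. For each $x\in X$, the graphs $G_e$ with $e$ incident to $x$ are
covered by $1+3m(k-1)$ potentials on $H^+$, by (P1) and (P2).

Now let $R$ be a rim with at least one edge, and let $x$ be its center. By
cutting out an edge that contains its midpoint, split $R$ into at most three
subpaths, each of which is a single edge or has length at most $d(R)/2$. Let
$A=u_1\cdots u_r$ be one of them. Let $W$ be the union of the edges $xu_i$ and
the graphs $G_e$ with $e\in E(A)$. Starting from the trivial graph $xu_1$ and
applying Lemma~\ref{lem:flex}(ii) to the triangles $xu_iu_{i+1}$ in turn, we see
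that $W$ is $m$-flexible with root $xu_r$.

We claim that $W$ is isometric in $H^+$. Consider a path $P$ with both ends in
$W$ but no edge or inner vertex in $W$. We need a path in $W$ with the same ends
that is no longer. The ends of $P$ are in $H$, so replacing each passage through
a graph $G_e$ by $e$, we may assume $P\subseteq H$. If the ends of $P$ are
adjacent in $W$, the edge between them will do. Otherwise $P$ avoids $x$, and $A$
is not a single edge. An inner vertex of $R$ has no neighbors in $H$ other than
$x$ and its two neighbors on $R$. So $P$ joins $u_1$ to $u_r$, and it follows $R$
from each of them out to an end of $R$. Thus $d(P)\ge d(R)-d(A)\ge d(A)$, which
proves the claim.

By (P2), $3m$ potentials on $H^+$ cover $W$. In total we have used at most
$3c(1+3m(k-1))+9cm\le12kcm$ potentials.
\end{proof}

\begin{lemma}\label{lem:induction}
Let $k\ge2$ and $K=12k\,g_{\ref{lem:rims}}(k)$. Let $G$ be a rooted graph with no
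$\kall^k$ minor, in which every vertex off the root has degree at least $3$. Then
$G$ is $K^{h(G)}$-flexible, and $\sigma(G)\ge1$ unless $G$ is trivial.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$. The trivial graph is $1$-flexible, so let $G$ be
nontrivial, with root $st$ and height $h$.

Suppose $G-\{s,t\}$ is disconnected. Then $G$ is the union of two nontrivial
graphs $G_1,G_2$, both with root $st$, that share only $s$ and $t$. Induction
applies to both. We have $\sigma(G)\ge\sigma(G_1)+\sigma(G_2)$ and
$\sigma(G_i)\ge1$, so $h(G_i)\le h-1$. By Lemma~\ref{lem:flex}(i), $G$ is
$2K^{h-1}$-flexible, and hence $K^h$-flexible.

Otherwise, take $H$ and the graphs $G_e$ from Lemma~\ref{lem:decomp}. Induction
applies to each $G_e$, and $\sigma(G_e)\le\sigma(G)$ and $\pi(G_e)\le\pi(G)$.
Every distance function on $G$ extends to $H^+$, so it suffices to prove that
$H^+$ is $K^h$-flexible and that $\sigma(G)\ge1$.

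If $H$ is a triangle $szt$, then $H^+$ is $K^h$-flexible by
Lemma~\ref{lem:flex}(ii). Since $z$ has degree at least $3$, one of $G_{sz}$ and
$G_{zt}$ is nontrivial, and so $\sigma(G)\ge1$.

Finally, let $H$ be $3$-connected. By Lemma~\ref{lem:K4}, for each edge $e\ne st$
some $K_4$ minor of $H$ contains both $st$ and $e$. This gives $\sigma(G)\ge1$.
Continuing from this $K_4$ with a longest chain of $G_e$ also gives
$\pi(G)\ge\pi(G_e)+1$. Hence all the graphs $G_e$ are $K^{h-1}$-flexible.

Suppose $G_e$ is nontrivial for $k$ edges $e$ at one vertex $x$ of $H$. Each of
these graphs has $\sigma(G_e)\ge1$, so contracting the connected graph $H-x$ to a
vertex gives an $\ks_k$ minor of $G$, a contradiction. Since $H$ is a minor of
$G$, Lemmas~\ref{lem:rims} and~\ref{lem:glue} now give
$f_\infty(H^+)\le K\cdot K^{h-1}$. So $H^+$ is $K^h$-flexible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
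Part (ii) follows from Lemmas~\ref{lem:minimal} and~\ref{lem:cert}. For part (i),
let $k\ge2$ and set $g_{\ref{thm:main}}(k)=3K^{4k}$, with $K$ as in
Lemma~\ref{lem:induction}. Suppose $G$ is a minor-minimal graph with
$f_\infty(G)>g_{\ref{thm:main}}(k)$ and no $\kall^k$ minor. By
Lemma~\ref{lem:minimal}, $G$ is $2$-connected and has minimum degree at least
$3$. Root it at any edge. Lemmas~\ref{lem:induction} and~\ref{lem:height} give
$f_\infty(G)\le3K^{h(G)}\le g_{\ref{thm:main}}(k)$, a contradiction.

For $k=1$ all four graphs are $K_4$, which is a minor of all four graphs for
$k=2$. So we may take $g_{\ref{thm:main}}(1)=g_{\ref{thm:main}}(2)$. The function
$g_{\ref{thm:main}}$ is given by explicit formulas, and the stated bound follows
from $g_{\ref{lem:path}}(k)=2^{O(k^3\log k)}$.
\end{proof}

\end{document}
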